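\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Imm}{\operatorname{Im}}

\title{Unboundedness of K3-fibered symplectic Calabi--Yau $6$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A closed symplectic manifold is Calabi--Yau if its first Chern class
vanishes. A holomorphic Lefschetz fibration of a Calabi--Yau threefold by
quartic surfaces has a bounded number of singular fibers. We prove that
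there is no such bound in symplectic geometry. We construct simply connected
symplectic Calabi--Yau $6$-manifolds which fiber over the sphere, with the
quartic surface as regular fiber and with arbitrarily many nodal fibers.
They have $b_2=2$ and the hard Lefschetz property, and their Euler
characteristics tend to $-\infty$.
\end{abstract}

\section{Introduction}

Yau asked whether projective Calabi--Yau threefolds have only finitely many
topological types. The question is open, but much is known in the presence of
a fibration. Gross \cite{gross} proved that elliptic Calabi--Yau threefolds
over a rational base are bounded up to birational equivalence, and
Engel--Filipazzi--Greer--Mauri--Svaldi \cite{efgms} proved birational
boundedness for those fibered by K3 or abelian surfaces. For K3 fibers of a
fixed degree the basic mechanism is classical. The Calabi--Yau condition fixes
the degree of the Hodge bundle, and this degree bounds the number of singular
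fibers.

The systematic study of symplectic $6$-manifolds with $c_1=0$ began with
Smith--Thomas--Yau \cite{sty}. One may ask for a bound on their topology at
three levels: (i) for all simply connected ones; (ii) for those which have a
fixed second Betti number and the hard Lefschetz property; (iii) for those
which are Lefschetz fibered by a fixed K3 surface.

Concerning (i), Fine--Panov \cite{fp1,fp2} showed that there is no bound.
Their examples come from hyperbolic $4$-orbifolds. They can have $b_2$ and
$b_3$ both large, or $b_2$ large and $b_3=0$. Further examples, with
prescribed fundamental groups, are due to Akhmedov \cite{akhmedov}. We know of
no published answer at level (ii) or (iii).

Question (iii) has an analogue in dimension four, and there the bound
survives. A relatively minimal Lefschetz fibration of a $4$-manifold over the
sphere has a Hodge degree $\lambda$, see Smith \cite{smith}, and an inequality
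of Stipsicz \cite{stipsicz} implies that it has at most $12\lambda$ critical
points.

In this article we answer (ii) and (iii) in the negative, by one family of
examples fibered by the quartic surface. The construction takes place in the
fundamental group of the moduli space of K3 surfaces of degree four. Near a
cusp of this space there is a lattice of commuting loops. Some of these loops
are products of positive Dehn twists. A unipotent isometry of the lattice then
produces linear relations whose two sides are such products, one of fixed
length and one arbitrarily long.

Two ideas come from earlier work. The first is to obtain long positive
factorizations from a positive word all of whose powers are commutators. For
mapping class groups of surfaces this is due to Baykur--Korkmaz--Monden
\cite{bkm}, Baykur--Van Horn-Morris \cite{bv} and Baykur--Monden--Van
Horn-Morris \cite{bmv}. The second is that the translation by a simple root is
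a product of two twists. This is familiar from affine braid groups and from
the spherical twists of Seidel--Thomas \cite{st}. It appears for translations
along the fibers of almost toric fibrations in Hacking--Keating \cite{hk}. We
prove the version that we need.

In Section~\ref{sec:def} we define the fibrations and announce the result. In
Section~\ref{sec:group} we reduce their construction to finding relations in a
group. Sections~\ref{sec:cusp} and~\ref{sec:pencil} supply the relations, the
first from a cusp and the second from a pencil of quartics. We state the main
theorem in Section~\ref{sec:main} and prove it in Section~\ref{sec:proof}.
Section~\ref{sec:hol} is an appendix on the holomorphic bound.

\section{Quartic Lefschetz fibrations}\label{sec:def}

We equip a smooth quartic surface in $\CP^3$ with the Fubini--Study form in
the hyperplane class. By Moser's theorem the resulting symplectic manifold
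does not depend on the quartic.

\begin{definition}\label{def:fib}
Let $(X,\omega)$ be a closed connected symplectic $6$-manifold and let
$\Sigma$ be a closed Riemann surface. A \emph{quartic Lefschetz fibration} is
a smooth map $\pi\colon X\to\Sigma$ with finitely many critical points, lying
in distinct fibers, such that:
\begin{itemize}
\item[(1)] $\omega$ is nondegenerate on $\ker d\pi$, and the regular fibers
are symplectomorphic to the quartic surface;
\item[(2)] near each critical point there are complex coordinates, whose
complex structure is tamed by $\omega$, in which $\pi=z_1^2+z_2^2+z_3^2$ for a
holomorphic coordinate on $\Sigma$.
\end{itemize}
Let $\varphi\in H^2(X;\Z)$ be Poincar\'e dual to a fiber. The fibration has
\emph{Hodge degree} $\lambda$ if
\begin{equation}\label{eq:c1}
c_1(X,\omega)=(\chi(\Sigma)-\lambda)\,\varphi .
\end{equation}
\end{definition}

For a holomorphic fibration, $\lambda$ is the degree of the line bundle of
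fiberwise holomorphic $2$-forms. By \eqref{eq:c1}, the total space is
Calabi--Yau if $\Sigma$ is a sphere and $\lambda=2$, or if $\Sigma$ is a torus
and $\lambda=0$. A generic hypersurface of bidegree $(2,4)$ in
$\CP^1\times\CP^3$ is an example of the first kind, with $216$ critical
points. We shall prove that
\begin{center}
\emph{in both Calabi--Yau cases the number of critical points is unbounded.}
\end{center}

\section{Fibrations and relations}\label{sec:group}

We use the standard theory of K3 surfaces as presented in
\cite{huybrechts}. The lattices $E_8$, $D_7$ and $D_{16}^+$ are taken negative
definite, and $U$ is the hyperbolic plane. A \emph{root} is a vector of square
$-2$, and $s_r(x)=x+(x\cdot r)r$ is the reflection in the root $r$.

\subsection{Framed periods}

Let $h$ be a primitive vector of square $4$ in the K3 lattice
$U^3\oplus E_8^2$, and put
\[
\Lambda:=h^\perp\cong U^2\oplus E_8^2\oplus\langle-4\rangle .
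\]
Let $\D$ be one of the two components of
$\{\Omega\in\Lambda_\C \mid \Omega^2=0,\ \Omega\cdot\overline\Omega>0\}$. We do
not projectivize. Let $\Gamma$ be the group of isometries of the K3 lattice
which fix $h$ and preserve $\D$. Equivalently, $\Gamma$ consists of the
isometries of $\Lambda$ which preserve $\D$ and act trivially on
$\Lambda^*/\Lambda$. The \emph{mirror} of a root $r\in\Lambda$ is
$\D\cap r^\perp$. The mirrors form a locally finite family, and we denote their
complement by $\D^\circ$.

By the Torelli theorem and the surjectivity of the period map, $\D^\circ/\C^*$
is a component of the fine moduli space of marked K3 surfaces on which $h$ is
ample. It carries a universal family, on which $\Gamma$ acts by changing the
marking. A point of $\D^\circ$ specifies in addition a nonzero holomorphic
$2$-form, which we call a \emph{framing}.

\begin{definition}
Fix $\Omega_*\in\D^\circ$. Let $G$ be the group of pairs $(\gamma,[p])$, where
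$\gamma\in\Gamma$ and $[p]$ is a homotopy class of paths in $\D^\circ$ from
$\Omega_*$ to $\gamma\Omega_*$, with the product
$(\gamma,[p])(\gamma',[p'])=(\gamma\gamma',[p*\gamma p'])$. Let $\delta\in G$
be the central element given by the loop $e^{-2\pi i\sigma}\Omega_*$,
$0\le\sigma\le1$.
\end{definition}

Thus $G$ is the fundamental group of the Borel construction
$\D^\circ\times_\Gamma E\Gamma$. By a \emph{framed family} over a connected
manifold $B$ we mean a smooth map from the universal cover of $B$ to
$\D^\circ$ which is equivariant for a homomorphism $\pi_1(B)\to\Gamma$. Pulling
back the universal family gives a smooth bundle of K3 surfaces over $B$. Each
loop in $B$ determines a conjugacy class in $G$. Loops around points of a
Riemann surface always run counterclockwise.

\subsection{Meridians}

The group $\Lambda^*/\Lambda$ is cyclic of order four, and its quadratic form
takes only the values $-\frac14$ and $-1$ modulo $2$ on nonzero elements. Let
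$x\in\Lambda$ be primitive, with $x\cdot\Lambda=d\,\Z$. Then $x/d$ has order
$d$ in $\Lambda^*/\Lambda$ and square $x^2/d^2$. It follows that
\begin{equation}\label{eq:div}
x\cdot\Lambda=\Z\qquad\text{if $x$ is a root or a primitive isotropic vector.}
\end{equation}
The same holds in every even lattice with this discriminant form.

Eichler's criterion \cite[Prop.~3.3]{ghs} concerns an even lattice containing
$U^2$. It says that two primitive vectors with the same square and the same
class $x/d$ in the discriminant group are related by a product of Eichler
transvections. These belong to $\Gamma$. So by \eqref{eq:div} the group
$\Gamma$ is transitive on the roots of $\Lambda$.

\begin{definition}
Let $u\mapsto\Omega(u)$ be a holomorphic disk in $\D$ with
$\Omega(-u)=s_r\Omega(u)$. Suppose that it is transverse to the mirror of $r$
at $u=0$ and that $\Omega(0)$ lies on no other mirror. For small $\epsilon>0$,
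the path $\Omega(\epsilon e^{i\pi\sigma})$, $0\le\sigma\le1$, together with
$s_r$, defines a conjugacy class in $G$. Its elements are called
\emph{meridians}. A \emph{positive word of length $n$} is a product of $n$
meridians.
\end{definition}

All meridians are conjugate, because $\Gamma$ is transitive on roots and the
part of a mirror which lies on no other mirror is connected. A small loop
around a transverse intersection of a holomorphic curve with a single mirror
is the square of a meridian.

A family of smooth quartics $\{q_t=0\}$ is framed by the residues
$\Omega_t=\operatorname{Res}(\nu/q_t)$, where $\nu$ is a fixed generator of
$H^0(K_{\CP^3}(4))$. Suppose that $q_t=q_0+tq_1$, that $q_0$ has one node and
no other singular point, and that $q_1$ does not vanish at the node. Over a
small disk the total space is smooth, and $t$ has one nondegenerate critical
point. We call this a \emph{nodal model}.

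The loop around $t=0$ in a nodal model is a meridian. Indeed, after the
substitution $t=u^2$ the family has a simultaneous resolution \cite{atiyah}, so
its period extends holomorphically over $u=0$. The Picard--Lefschetz formula
gives $\Omega(-u)=s_r\Omega(u)$, where $r$ is the vanishing class. The period
$\Omega(u)\cdot r$ has a simple zero, by homogeneity in the local form
$z_1^2+z_2^2+z_3^2=u^2$. Finally, the only roots orthogonal to $h$ and
$\Omega(0)$ are $\pm r$, since $h$ contracts only one curve.

\subsection{Realization}

\begin{prop}\label{prop:real}
Let $\Sigma$ have genus $p$. Suppose that
\begin{equation}\label{eq:rel}
\mu_1\cdots\mu_n=\delta^\lambda\,[a_1,b_1]\cdots[a_p,b_p]\qquad\text{in }G,
\end{equation}
where the $\mu_i$ are meridians. Let $I\subset\Lambda_\Q$ be the subspace fixed
by the images in $\Gamma$ of all the $\mu_i$, $a_j$, $b_j$. Then there is a
quartic Lefschetz fibration $\pi\colon X\to\Sigma$ of Hodge degree $\lambda$
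with $n$ critical points, and
\[
\chi(X)=24\,\chi(\Sigma)-n,\qquad b_2(X)=2+\dim I .
\]
If $p=0$, then $X$ is simply connected.
\end{prop}

\begin{proof}
\emph{Step 1: the manifold.}
Choose disjoint coordinate disks $\Delta_0,\dots,\Delta_n$ in $\Sigma$. For
$i\ge1$, take a nodal model over $\Delta_i$. Over $\Delta_0$, with coordinate
$w$, take the constant family, framed for $w\ne0$ by $w^\lambda\Omega_*$. Its
boundary loop is $\delta^{-\lambda}$.

The complement of the open disks has the homotopy type of a graph. Relation
\eqref{eq:rel} defines a homomorphism from its fundamental group to $G$, and
hence a framed family over it. On each boundary circle the conjugacy class
agrees with that of the model. After a homotopy in collars we may therefore
glue in the models. This gives $\pi\colon X\to\Sigma$.

Each fiber is a complex surface. Choose an almost complex structure $J$ on $X$
which restricts to the given structures on the fibers, makes $d\pi$ complex
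linear, and is the integrable structure of the models over smaller disks. At a
regular point the first two conditions define an affine space, so $J$ can be
constructed with a partition of unity.

\smallskip
\emph{Step 2: topology.}
Up to homotopy, a nodal fiber is a smooth fiber with one $3$-cell attached.
This gives the formula for $\chi(X)$. If $p=0$, then $X$ is obtained from
$K3\times D^2$ by attaching $3$-handles and a second copy of $K3\times D^2$, so
it is simply connected.

The same description of the fibers shows that $R^1\pi_*\R=0$, and that the
stalk of $R^2\pi_*\R$ at a critical value is the orthogonal complement of the
vanishing class. The Leray spectral sequence thus gives an exact sequence
\[
0\longrightarrow H^2(\Sigma;\R)\longrightarrow H^2(X;\R)
\longrightarrow \R h\oplus I_\R\longrightarrow0 .
\]
This computes $b_2(X)$. It also provides a closed $2$-form $\zeta$ on $X$ whose
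class restricts to $h$ on every regular fiber.

\smallskip
\emph{Step 3: the symplectic form.}
We follow the argument of Thurston and Gompf \cite{gompf}. Cover $\Sigma$ by
finitely many small disks $V_\alpha$. On $\pi^{-1}(V_\alpha)$ choose a closed
form $\eta_\alpha$ in the class of $\zeta$ which tames $J$ on $\ker d\pi$. Near
a nodal fiber, take the sum of the Fubini--Study form and the area form of the
disk. Near a smooth fiber, pull back a K\"ahler form in the class $h$ by a
smooth trivialization.

Write $\eta_\alpha=\zeta+d\beta_\alpha$. For a partition of unity
$(\psi_\alpha)$ subordinate to the cover, put
\[
\eta:=\zeta+d\sum_\alpha(\psi_\alpha\circ\pi)\,\beta_\alpha .
\]
On $\ker d\pi$ this closed form equals $\sum(\psi_\alpha\circ\pi)\eta_\alpha$,
so it tames $J$ there. Let $\omega_\Sigma$ be an area form. Then
$\pi^*\omega_\Sigma(\xi,J\xi)$ is nonnegative, and it vanishes only for
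$\xi\in\ker d\pi$. By compactness of the unit tangent bundle,
$\omega:=\eta+K\pi^*\omega_\Sigma$ tames $J$ for large $K$. So $\omega$ is
symplectic.

On a regular fiber, $\omega$ is a taming form in the class $h$. Such forms make
up a nonempty convex set, and $\D^\circ$ is connected. By Moser's theorem the
fiber is symplectomorphic to the quartic surface.

\smallskip
\emph{Step 4: the first Chern class.}
The framing defines a complex linear map $\pi^*K_\Sigma\to K_{(X,J)}$ by
$\alpha\mapsto\pi^*\alpha\wedge\Omega$. In a nodal model, $dt\wedge\Omega_t$
is, up to sign, the residue $3$-form of the smooth total space. So the map
extends over the nodal fibers as an isomorphism. Over $\Delta_0$ it is
$w^\lambda$ times an isomorphism, and everywhere else it is an isomorphism.
This proves \eqref{eq:c1}.
\end{proof}

\section{Translations at a cusp}\label{sec:cusp}

Throughout this section $e\in\Lambda$ is a primitive isotropic vector.

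\subsection{Tube coordinates}

By \eqref{eq:div} there is an isotropic $e'\in\Lambda$ with $e\cdot e'=1$. Let
$N:=\langle e,e'\rangle^\perp$. This is an even lattice of signature $(1,18)$
with the same discriminant form as $\Lambda$. Every point of $\D$ can be
written uniquely as
\begin{equation}\label{eq:tube}
\Omega=\rho\,\big(e'+z-\tfrac12z^2e\big),\qquad
\rho=\Omega\cdot e\in\C^*,\quad z\in N_\C,\quad y:=\Imm z\in\mathcal C,
\end{equation}
where $\mathcal C$ is one component of $\{y\in N_\R\mid y^2>0\}$. For $x\in N$
the Eichler transvection
\[
T_x(w):=w+(w\cdot e)x-(w\cdot x)e-\tfrac12x^2(w\cdot e)e
\]
belongs to $\Gamma$ and acts by $(\rho,z)\mapsto(\rho,z+x)$.

For a primitive isotropic vector $F\in N\cap\overline{\mathcal C}$, define the
\emph{horoball}
\[
H_F:=\{y\in\mathcal C\mid y^2>2(y\cdot F)^2\}.
\]
It is a convex cone. If $y\in N_\R$ and $y\cdot F>0$, then $y+sF\in H_F$ for
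all large $s$.

\begin{lemma}\label{lem:mirrors}
\begin{itemize}
\item[(a)] The only mirrors which meet the region $y^2>2$ are the hyperplanes
$x\cdot z+b=0$, where $x$ is a root of $N$ and $b\in\Z$.
\item[(b)] If a root $x\in N$ is orthogonal to a point of $H_F$, then
$x\cdot F=0$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a) we may take $\rho=1$. The real and imaginary parts of $\Omega$ are
orthogonal, and each has square $y^2$. Since $e$ is isotropic and
$\Omega\cdot e=1$, the projection of $e$ to their negative definite complement
has square $-1/y^2$. If a root $r$ is orthogonal to $\Omega$, the
Cauchy--Schwarz inequality gives $(r\cdot e)^2\le2/y^2<1$. Hence $r=x+be$ with
$x$ a root of $N$, and $\Omega\cdot r=x\cdot z+b$.

For (b), the projection of $F$ to the negative definite space $y^\perp$ has
square $-(y\cdot F)^2/y^2$. So $x\cdot y=0$ implies
$(x\cdot F)^2\le2(y\cdot F)^2/y^2<1$.
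\end{proof}

The hyperplanes orthogonal to the roots of $N$ cut $\mathcal C$ into open
convex \emph{chambers}. The group generated by the reflections in these roots
permutes the chambers transitively. Fix a chamber $A$. A root $r$ is
\emph{simple} if $r^\perp$ is a wall of $A$ and $r\cdot y>0$ on $A$.

By Lemma~\ref{lem:mirrors}(a), the set
\[
\mathcal U_A:=\{\rho=1,\ y\in A,\ y^2>2\}
\]
lies in $\D^\circ$. It is convex in the coordinate $z$. We move the base point
$\Omega_*$ into it. Each $\gamma\in\Gamma$ which preserves $\mathcal U_A$ then
has a canonical lift $\widetilde\gamma\in G$, given by any path in
$\mathcal U_A$, and $\gamma\mapsto\widetilde\gamma$ is a homomorphism.

\begin{definition}
The \emph{translation} by $x\in N$ is $\tau_x:=\widetilde{T}_x\in G$.
\end{definition}

Let $g$ be an isometry of $N$ which preserves $A$ and acts trivially on
$N^*/N$. Extend it by the identity on $e$ and $e'$. Then $g\in\Gamma$, it
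preserves $\mathcal U_A$, and
\begin{equation}\label{eq:trans}
\tau_x\tau_{x'}=\tau_{x+x'},\qquad
\widetilde g\,\tau_x\,\widetilde g^{\,-1}=\tau_{gx}.
\end{equation}

\subsection{Positive translations}

\begin{lemma}\label{lem:simple}
If $r$ is a simple root, then $\tau_r$ is a positive word of length two.
\end{lemma}

\begin{proof}
Choose $y_0$ in the wall of $r$, on no other root hyperplane, with $y_0^2>2$.
Consider the holomorphic strip
\[
\rho=1,\qquad z=iy_0+ur,\qquad |\Imm u|\le\epsilon .
\]
Here $r\cdot z=-2u$. For small $\epsilon$, Lemma~\ref{lem:mirrors}(a) shows
that the strip meets only the mirrors of the roots $r+be$. It meets them
transversally, at the points $u=b/2$. The reflection in $r+be$ preserves the
strip and acts by $u\mapsto b-u$.

The quotient of the strip by these reflections is a disk with two cone points
of order two, and the loop around each cone point is a meridian. The
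counterclockwise boundary of the disk lifts to the lower edge of the strip,
traversed from $u$ to $u+1$. On that edge $r\cdot y=2\epsilon>0$, so the edge
lies in $\mathcal U_A$. The boundary loop is therefore $\tau_r$.
\end{proof}

\begin{lemma}\label{lem:roots}
If $F\in N$ is primitive and isotropic, then $F^\perp/\Z F$ contains a root.
\end{lemma}

\begin{proof}
By \eqref{eq:div}, $N\cong U\oplus K$ with $K\cong F^\perp/\Z F$. The lattice
$K$ is even and negative definite of rank $17$, with discriminant form
$-\frac14$ on a generator of $\Z/4$. The discriminant form of $D_7$ is
$-\frac74\equiv\frac14$ on a generator. Hence $K$ is the orthogonal complement
of $D_7$ in an even unimodular negative definite lattice of rank $24$.

That lattice has roots. By Niemeier's classification \cite[Ch.~16, 18]{cs},
its root system has rank $24$. If the root system is reducible, a component
which does not contain $D_7$ lies in $K$. If it is irreducible, it is $A_{24}$
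or $D_{24}$. The first does not contain $D_7$, and in the second $D_7$ is
orthogonal to a copy of $D_{17}$.
\end{proof}

\begin{lemma}\label{lem:iso}
Let $F\in N\cap\overline{\mathcal C}$ be primitive and isotropic, and suppose
that $A$ meets $H_F$. Then $\tau_F$ is a positive word of length $2\kappa$,
where $\kappa$ is the Coxeter number of any irreducible component of the root
system of $F^\perp/\Z F$.
\end{lemma}

\begin{proof}
Write $F^\perp=\Z F\oplus K$. The roots orthogonal to $F$ are the vectors
$x+jF$, where $x$ is a root of $K$ and $j\in\Z$. They form an affine root
system, which is nonempty by Lemma~\ref{lem:roots}. Its hyperplanes cut the
half-space $y\cdot F>0$ into convex pieces, which we call alcoves.

By Lemma~\ref{lem:mirrors}(b), $A\cap H_F=A_0\cap H_F$ for one alcove $A_0$.
Every facet of $A_0$ is invariant under $y\mapsto y+sF$, so it meets $H_F$.
Hence the roots which bound $A_0$ and are positive on it are simple roots of
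$A$.

Take an irreducible component, with bounding roots
$\alpha_0,\dots,\alpha_\ell$. They satisfy the null root relation
$F=\sum m_i\alpha_i$, where the $m_i$ are positive integers with sum $\kappa$.
Now apply \eqref{eq:trans} and Lemma~\ref{lem:simple}.
\end{proof}

\subsection{A unipotent symmetry of the chamber}

\begin{lemma}\label{lem:unip}
Let $A$ be any chamber, and let $F\in N\cap\overline{\mathcal C}$ be primitive
and isotropic. There are vectors $f,v\in N$ with
\[
f^2=f\cdot v=0,\qquad v^2=-4,\qquad F\cdot f>0,
\]
such that $\tau_f$ is a positive word of length $60$ and the isometry
\begin{equation}\label{eq:g}
g(x):=x+(x\cdot f)v-(x\cdot v)f+2(x\cdot f)f
\end{equation}
preserves $A$ and acts trivially on $N^*/N$.
\end{lemma}

\begin{proof}
An even indefinite lattice of rank at least three with cyclic discriminant
group is determined by its signature and its discriminant form
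\cite[Cor.~1.13.3]{nikulin}. So for each of the two unimodular lattices
$M=E_8^2$ and $M=D_{16}^+$ there is a splitting
\[
N=U\oplus M\oplus\Z v,\qquad v^2=-4 .
\]
Let $f\in U\cap\overline{\mathcal C}$ be primitive and isotropic. After moving
the splitting by a product of reflections, we may assume that $A$ meets $H_f$.

The root system of $f^\perp/\Z f=M\oplus\Z v$ is $E_8^2$ in one case and
$D_{16}$ in the other. The two vectors $f$ are therefore not proportional.
Choose one which is not proportional to $F$; then $F\cdot f>0$. Both $E_8$ and
$D_{16}$ have Coxeter number $30$, so Lemma~\ref{lem:iso} gives the assertion
on $\tau_f$.

The map $g$ is an Eichler transvection, so it acts trivially on $N^*/N$. It
fixes $f$, hence it preserves $\mathcal C$ and $H_f$. Every root orthogonal to
$f$ lies in $\Z f\oplus M$, because $v^2=-4$, and is therefore fixed by $g$. By
Lemma~\ref{lem:mirrors}(b), $g$ preserves $A\cap H_f$. As $g$ permutes the
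chambers, it preserves $A$.
\end{proof}

\section{A pencil through a pair of quadrics}\label{sec:pencil}

We now find a translation which is a left factor of $\delta$, with positive
cofactor. Let $Q_1$, $Q_2$ be smooth quadrics which meet transversally in an
elliptic curve $E$, and let $q$ be a very general quartic. Consider the pencil
\begin{equation}\label{eq:pencil}
Q_1Q_2+tq=0,\qquad t\in\CP^1,
\end{equation}
framed by residues. A general line through a given point meets a reduced
hypersurface transversally at smooth points, except possibly at the given
point. So every singular member with $t\ne0$ is the center of a nodal model.
The member at $t=\infty$ is smooth, and by the Noether--Lefschetz theorem it
has Picard number one.

Over $t=0$ the total space has sixteen ordinary double points. Blowing up one
of the quadrics is a small resolution. The result is a semistable degeneration
with trivial canonical bundle, whose central fiber consists of two rational
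surfaces meeting in $E$. This is a degeneration of type II. We use the
following standard facts about it
\cite{kulikov}, \cite[\S1]{fs}, \cite{schmid}. Let $T\in\Gamma$ be defined by
$\Omega(e^{2\pi i}t)=T\,\Omega(t)$.
\begin{itemize}
\item[(II.1)] $(T-1)^2=0$, and the image of $T-1$ spans a rational isotropic
plane $P$. This plane is spanned by the tubes over the $1$-cycles of $E$.
\item[(II.2)] The vector
$\exp\big({-\frac{\log t}{2\pi i}}(T-1)\big)\Omega(t)$ extends holomorphically
over $t=0$. Its value there has nonzero pairing with every nonzero rational
vector of $P$.
\end{itemize}
The pairings in (II.2) are, up to a constant, the periods of a holomorphic
$1$-form on $E$.

\begin{prop}\label{prop:pencil}
There are a primitive isotropic vector $e\in\Lambda$, a chamber $A$, a
primitive isotropic vector $F\in N\cap\overline{\mathcal C}$ with
$A\cap H_F\ne\emptyset$, and an integer $c>0$, such that
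\begin{equation}\label{eq:delta}
\delta=\tau_{cF}\,W
\end{equation}
for a positive word $W$. The reflections associated with the letters of $W$
have no common nonzero fixed vector in $\Lambda_\Q$.
\end{prop}

\begin{proof}
\emph{Step 1: the periods near $t=0$.}
Choose a primitive $e\in P\cap\Lambda$, and then $e'$ and $N$ as in
Section~\ref{sec:cusp}. We have $P\cap\Lambda=\Z e\oplus\Z F$, where
$F\in N\cap\overline{\mathcal C}$ is primitive and isotropic. The map $T-1$ is
skew with image $P$, so
\[
(T-1)w=c\,\big((w\cdot e)F-(w\cdot F)e\big)
\]
for some rational $c\neq0$. Taking $w=e'$ shows that $c\in\Z$. Thus $T=T_{cF}$.

By (II.2), in the coordinates \eqref{eq:tube} the function $\rho(t)$ is
holomorphic and nonzero at $t=0$, and
\[
z(t)=\frac{\log t}{2\pi i}\,cF+z_0(t)
\]
with $z_0$ holomorphic at $t=0$. The harmonic function $\Imm z_0\cdot F$ is
positive for $t\ne0$, hence also at $t=0$. Moreover
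\begin{equation}\label{eq:ysq}
y(t)^2=\frac c\pi\,\log\frac1{|t|}\;\big(\Imm z_0(t)\cdot F\big)+O(1).
\end{equation}
Since $y(t)^2>0$, we get $c>0$.

\smallskip
\emph{Step 2: the loop around $t=0$.}
We perturb $z(t)$ to $z(t)+a$, for a small constant $a\in N_\C$. This does not
change the monodromy $T$. By \eqref{eq:ysq} we can fix $\eta>0$ such that, for
$0<|t|\le\eta$ and all small $a$, the imaginary part of $z(t)+a$ lies in $H_F$
and has square greater than $2$. By Lemma~\ref{lem:mirrors}, the perturbed map
can meet a mirror only where
\[
x\cdot(z_0(t)+a)+b=0,\qquad x^2=-2,\quad x\cdot F=0,\quad b\in\Z .
\]
The hyperplanes $x\cdot z+b=0$ which occur here are locally finite in the
half-space $\Imm z\cdot F>0$.

By Sard's theorem we may choose $a$ so that $z_0+a$ meets these hyperplanes
transversally and one at a time. We may also require that
$x\cdot\Imm(z_0(0)+a)\ne0$ for every root $x$ orthogonal to $F$. If $a$ is
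small enough, the class of the circle $|t|=\eta$ is unchanged.

For $t$ very close to $0$, the imaginary part of $z(t)+a$ now lies in $H_F$ and
in a single alcove. So it lies in a single chamber $A$, which meets $H_F$.
Since $\rho$ extends over $t=0$ without vanishing, a very small circle around
$t=0$ represents the conjugacy class of $\tau_{cF}$. Each of the finitely many
intersections with a mirror contributes the square of a meridian. Hence the
circle $|t|=\eta$ represents a conjugate of $\tau_{cF}$ followed by a positive
word, possibly empty.

\smallskip
\emph{Step 3: the whole pencil.}
Near $t=\infty$ the members of \eqref{eq:pencil} are the smooth quartics
$q+t^{-1}Q_1Q_2=0$, and the framing $t\,\Omega_t$ extends over $\infty$. So a
large circle represents $\delta$. This circle is the product of the loop
$|t|=\eta$ and one meridian for each nodal member. Since $\delta$ is central,
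we may conjugate the resulting identity so that its first factor is
$\tau_{cF}$. This gives \eqref{eq:delta}.

The loops around the nodal members generate the fundamental group of the base
of the smooth part of the pencil. So a vector fixed by the letters of $W$ is,
after this conjugation, invariant under the whole monodromy group. By the
theorem of the fixed part \cite[4.1.2]{deligne}, the invariant vectors form a
rational Hodge substructure of $\Lambda_\Q$ for the member $t=\infty$. That
member has Picard number one, so $\Lambda_\Q$ is its transcendental Hodge
structure, which is irreducible. As $T\ne1$, the invariant subspace is zero.
\end{proof}

\section{Main Theorem: Statement}\label{sec:main}

\begin{theorem}\label{thm:main}
\begin{itemize}
\item[(a)] There are positive integers $n_0$ and $n_1$ with the following
property. For every $m\ge0$ there is a quartic Lefschetz fibration
$X_m\to S^2$ with $n_0+n_1m$ critical points such that $X_m$ is simply
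connected and $c_1(X_m)=0$. The symplectic manifold $X_m$ has the hard
Lefschetz property, and
\[
b_2(X_m)=2,\qquad b_3(X_m)=n_0+n_1m-42 .
\]
\item[(b)] For every $\lambda\ge2$, the number of critical points of quartic
Lefschetz fibrations over $S^2$ of Hodge degree $\lambda$ is unbounded.
\item[(c)] For every $m\ge1$ there is a quartic Lefschetz fibration
$Y_m\to T^2$ with $240m$ critical points and $c_1(Y_m)=0$.
\end{itemize}
\end{theorem}

Part (a) answers questions (ii) and (iii) of the introduction. By
Proposition~\ref{prop:hol} below, the fibrations in (a) are not holomorphic
once $m$ is large, and none of the fibrations in (c) is holomorphic.

\begin{remark}
The theorem leaves two things undecided. We do not know whether the number of
critical points is bounded for fibrations over the sphere of Hodge degree
$\lambda\le1$. The case $\lambda=1$ contains the anticanonical pencils of
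quartic Fano threefolds, and our argument needs two copies of $\delta$. Nor do
we prove that the smooth manifolds $X_m$ carry no K\"ahler structure. If
infinitely many of them carried a Calabi--Yau one, Yau's question would have a
negative answer.
\end{remark}

\section{Proof of Main Theorem}\label{sec:proof}

Take $e$, $A$, $F$, $c$ and $W$ from Proposition~\ref{prop:pencil}, and let
$\ell$ be the length of $W$. By Lemmas~\ref{lem:roots} and~\ref{lem:iso},
$\tau_F$ is a positive word of some length $2\kappa$. Take $f$, $v$ and $g$
from Lemma~\ref{lem:unip}, and put $d:=F\cdot f>0$. The proof has three steps.

\medskip\noindent
\emph{Step 1: long factorizations of $\delta^2$.}
Iterating \eqref{eq:g} gives
\[
g^jF=F+j\,\big(d\,v-(F\cdot v)f\big)+2j^2d\,f,\qquad j\in\Z .
\]
Since $(m+1)^2-m^2-1=2m$, it follows that
\begin{equation}\label{eq:key}
F+g^{m+1}F=gF+g^mF+4md\,f .
\end{equation}
Put $W_j:=\widetilde g^{\,j}\,W\,\widetilde g^{\,-j}$, which is a positive word
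of length $\ell$. Conjugating \eqref{eq:delta} and using \eqref{eq:trans}, we
get $\delta=\tau_{cg^jF}\,W_j$ for every $j$. Since $\delta$ is central,
\[
\delta^2=\tau_{cF}\,\delta\,W=\tau_{cF}\,\tau_{cg^{m+1}F}\,W_{m+1}\,W .
\]
By \eqref{eq:trans} and \eqref{eq:key}, this becomes
\begin{equation}\label{eq:long}
\delta^2=(\tau_{gF})^{c}\,(\tau_{g^mF})^{c}\,(\tau_f)^{4cdm}\,W_{m+1}\,W .
\end{equation}
The elements $\tau_{gF}$ and $\tau_{g^mF}$ are conjugate to $\tau_F$, and
$\tau_f$ is a positive word of length $60$. So the right-hand side of
\eqref{eq:long} is a positive word of length $n_0+n_1m$, where
\[
n_0:=4c\kappa+2\ell,\qquad n_1:=240\,cd .
\]

\medskip\noindent
\emph{Step 2: fibrations over the sphere.}
Apply Proposition~\ref{prop:real} to \eqref{eq:long}, with $p=0$ and
$\lambda=2$. We obtain a quartic Lefschetz fibration $X_m\to S^2$ with simply
connected total space, and $c_1(X_m)=0$ by \eqref{eq:c1}. The word
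\eqref{eq:long} contains $W$, so $I=0$ and $b_2(X_m)=2$. Comparing
\[
\chi(X_m)=48-(n_0+n_1m)\qquad\text{with}\qquad\chi(X_m)=6-b_3(X_m)
\]
gives the third Betti number.

Since $b_1(X_m)=0$, the hard Lefschetz property amounts to the nondegeneracy
of the form $(x,x')\mapsto\int_{X_m}[\omega]\,x\,x'$ on $H^2(X_m;\R)$. We have
$\varphi^2=0$ and $\int_{X_m}[\omega]^2\varphi=h^2=4$. So the Gram matrix of
$\varphi$ and $[\omega]$ has determinant $-16$. This proves (a).

By \eqref{eq:delta}, $\delta=(\tau_F)^cW$ is itself a positive word.
Multiplying \eqref{eq:long} by $\lambda-2$ copies of it gives arbitrarily long
positive factorizations of $\delta^\lambda$. Proposition~\ref{prop:real} now
gives (b).

\medskip\noindent
\emph{Step 3: fibrations over the torus.}
By \eqref{eq:g}, $gv=v+4f$. Hence \eqref{eq:trans} gives
\[
(\tau_f)^{4m}=\tau_{g(mv)}\,\tau_{mv}^{-1}=[\,\widetilde g,\tau_{mv}\,] .
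\]
The left-hand side is a positive word of length $240m$. Applying
Proposition~\ref{prop:real} with $p=1$ and $\lambda=0$ proves (c). \qed

\section{The bound in the holomorphic case}\label{sec:hol}

For comparison we record the following standard consequence of the theorem of
Baily--Borel \cite{bb}.

\begin{prop}\label{prop:hol}
There is a constant $k$ with the following property. Let
$\pi\colon X\to\Sigma$ be a holomorphic Lefschetz fibration by K3 surfaces,
with a relatively ample class of square $4$ on the fibers. If it has Hodge
degree $\lambda$ and $n$ singular fibers, then $n\le k\lambda$.
\end{prop}

\begin{proof}
By \cite{bb}, the quotient $\Gamma\backslash\D/\C^*$ is Zariski open in a
projective variety on which a power of the Hodge bundle extends as an ample
line bundle. The image of the mirrors is an algebraic hypersurface. So for some
$k$, the sections of the $k$-th power of the Hodge bundle which vanish on this
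hypersurface have no other common zero in the quotient.

The period of a smooth fiber of $\pi$ lies on no mirror, because the class of
square $4$ is ample on it. Choose one of these sections which does not vanish
at that period. It pulls back to a nonzero holomorphic section of a line bundle
of degree $k\lambda$ on $\Sigma$. The pullback vanishes at each of the $n$
critical values, since the period of a nodal fiber lies on a mirror.
\end{proof}

\end{document}
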